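\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\from}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\ad}{ad}

\title[A short proof of Carnot rectifiability]{A short proof of Carnot rectifiability for sub-Riemannian manifolds with constant tangent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Le Donne and Young: an equiregular sub-Riemannian manifold $M$ is countably rectifiable with respect to a Carnot group $G$ exactly when almost all of its nilpotentizations are isomorphic to $G$. The bilipschitz charts go from $M$ to $G$ and are given by one formula, an infinite product of exponential coordinates. The same proof rectifies the set of points with nilpotentization $G$ in any equiregular manifold, with respect to any Radon measure.
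\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be an equiregular sub-Riemannian manifold of Hausdorff dimension $Q$ and let $G$ be a Carnot group, each carrying the Hausdorff measure of its own dimension. We call $M$ \emph{countably $G$-rectifiable} if there are countably many measurable sets $U_i\subset G$ of positive measure and bilipschitz embeddings $f_i\from U_i\to M$ with
$$\cH^Q\Bigl(M\setminus\bigcup_i f_i(U_i)\Bigr)=0.$$
By Mitchell and Bella\"iche \cite{Mitchell,Bellaiche}, the metric tangent of $M$ at a point $p$ is a Carnot group, the nilpotentization $\Nil(M,p)$. The purpose of this paper is to give a simpler proof of the following result.

\begin{thm}[Le Donne--Young \cite{LDY}]\label{thm:main}
An equiregular sub-Riemannian manifold $M$ is countably $G$-rectifiable, for a given Carnot group $G$, if and only if $\Nil(M,p)$ and $G$ are isomorphic Lie groups for almost every $p\in M$.
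\end{thm}

The definition in the arXiv version of \cite{LDY} does not explicitly ask that the $U_i$ have positive measure. This is used there for the ``only if'' direction, which would otherwise be false (Section~\ref{sec:ex1}). Asking for it only strengthens the ``if'' direction.

The ``only if'' direction comes from a blow-up and Pansu's theorem. The substance of Theorem~\ref{thm:main} is the other direction, where one cannot in general expect charts on open sets \cite{LOW}. We obtain it from the following more general statement.

\begin{prop}\label{prop:general}
Let $M$ be an equiregular sub-Riemannian manifold, let $G$ be a Carnot group, and let $E=\{p\in M\mid \Nil(M,p)\cong G\}$. For any Radon measure $\mu$ on $M$, there are countably many compact subsets of $E$ that cover $\mu$-almost all of $E$ and that each admit a bilipschitz embedding into $G$.
\end{prop}

The construction is as follows. Let $\theta(x,y)$ be the exponential coordinates of $y$ centered at $x$, read as an element of $G$. In a suitable frame, $\theta$ behaves like $x^{-1}y$: for three points of $E$ at distance at most $r$ from one another, the cocycle identity $\theta(x,y)\theta(y,z)=\theta(x,z)$ holds up to an error $O(r^{1+1/s})$, where $s$ is the step. We round each point $x$ to a point $x_k$ of a $2^{-k}$-net and set
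\begin{equation}\label{eq:product}
f(x)=\theta(x_m,x_{m+1})\,\theta(x_{m+1},x_{m+2})\,\theta(x_{m+2},x_{m+3})\cdots.
\end{equation}
Off a set of small measure, nearby points have the same roundings down to almost the scale of their distance. The corresponding factors of $f(x)$ and $f(y)$ cancel, and what remains of $f(x)^{-1}f(y)$ is close to $\theta(x,y)$.

The closest earlier work is \cite{LDY}, which contains the only earlier proof we know. Le Donne and Young use algebraic geometry to reduce to an open set with constant tangent. They carve a Cantor set out of a system of Christ cubes in $G$, code it by a metric tree, and transfer the tree to $M$ by copying controls, using the estimates of Bella\"iche and Jean \cite{Bellaiche,Jean}. A density and exhaustion argument then covers $M$. We keep two of their ideas: normalizing the frame through the orbit map of the Lie bracket, and removing thin layers at every scale so that the gaps dominate an error of order $r^{1+1/s}$. We do not need the algebraic geometry, the cubes, the tree, the control estimates, or the exhaustion. The only sub-Riemannian estimate quoted in the proof of Proposition~\ref{prop:general} is the ball-box theorem.

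Our tools are familiar from other settings. The map $\theta$ goes back to Folland--Stein and Rothschild--Stein \cite{FS,RS}. The rounding is the random-radius ball carving of \cite{CKR,GKL}. The product \eqref{eq:product} is in the spirit of the noncommutative sewing lemma \cite{FLM} and of Alberti's Lusin theorem for gradients \cite{Alberti}. For characterizations of Carnot rectifiability in general metric measure spaces, which we do not use, see \cite{ALM}.

\subsection{Outline of paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:constant}, we show that $\theta$ is an approximate cocycle on pieces of $E$. Section~\ref{sec:maps} is purely metric and turns any approximate cocycle into bilipschitz maps. Proposition~\ref{prop:general} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} contains two short examples.

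\section{Preliminaries: adapted frames, nilpotentizations, and the ball-box theorem}\label{sec:prelim}

Let $M$ be a connected $n$-manifold with a smooth bracket-generating subbundle $\Delta\subset TM$, an inner product on $\Delta$, and the resulting Carnot--Carath\'eodory distance $d$, which induces the manifold topology. Let $\Delta_j$ be spanned by the brackets of at most $j$ sections of $\Delta$. Equiregularity means that $\Delta=\Delta_1\subset\dots\subset\Delta_s=TM$ are subbundles, say of ranks $n_1<\dots<n_s=n$. Put $n_0=0$, and give the index $i$ the weight $w_i=j$ when $n_{j-1}<i\le n_j$. This grades $\R^n=V_1\oplus\dots\oplus V_s$. For $u\in\R^n$, let $|u|$ be the Euclidean norm and let
$$\delta_ru=(r^{w_1}u_1,\dots,r^{w_n}u_n),\qquad \|u\|=\max_i|u_i|^{1/w_i}.$$

A smooth frame $X_1,\dots,X_n$ on an open set $\Omega\subset M$ is \emph{adapted} if $X_1,\dots,X_{n_j}$ span $\Delta_j$ for each $j$. Such frames exist locally. We write $X_u=\sum_i u_iX_i$. Since $[\Delta_i,\Delta_j]\subset\Delta_{i+j}$, there are smooth functions $c_{ij}^k$ with
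\begin{equation}\label{eq:structure}
[X_i,X_j]=\sum_{w_k\le w_i+w_j}c_{ij}^kX_k.
\end{equation}
The Lie algebra of $\Nil(M,p)$ is the stratified algebra $\bigoplus_j\Delta_j(p)/\Delta_{j-1}(p)$, with the bracket induced by that of vector fields; see \cite[Chapter~4]{Montgomery}. The frame identifies it with $\R^n$, with bracket
$$[e_i,e_j]_p=\sum_{w_k=w_i+w_j}c_{ij}^k(p)\,e_k.$$
This agrees with the definition by nilpotent approximations used in \cite{LDY}, as one sees by taking the terms of weighted degree $-w_i-w_j$ in \eqref{eq:structure} in privileged coordinates at $p$.

A stratified Lie algebra is isomorphic, stratum by stratum, to the graded algebra of its lower central series. Hence isomorphic Carnot groups always admit an isomorphism that preserves the strata. If $G$ is isomorphic to some $\Nil(M,p)$, we may therefore identify both $G$ and its Lie algebra with the graded space $\R^n$, using exponential coordinates. The metric $d_G$ is then complete, left-invariant and homogeneous under the automorphisms $\delta_r$, and $d_G(0,u)$ is comparable to $\|u\|$. Since the product is polynomial, on every bounded set we have
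\begin{equation}\label{eq:holder}
d_G(u,v)\le C|u-v|^{1/s}.
\end{equation}

For $x\in\Omega$ and small $u$, let $\exp_x(u)$ be the image of $x$ under the time-one flow of $X_u$. By the inverse function theorem, there is a smooth $\R^n$-valued map $\theta$ on a neighborhood of the diagonal of $\Omega\times\Omega$ such that
$$\exp_x(\theta(x,y))=y,\qquad \theta(x,\exp_x(u))=u\quad\text{for small }u.$$

\begin{thm}[Ball-box theorem {\cite[Chapter~1, \S4]{NSW}}]\label{thm:ballbox}
Fix an adapted frame on $\Omega$ and a compact set $K\subset\Omega$. There are $C,r_0>0$ such that, whenever $x\in K$ and $d(x,y)\le r_0$,
$$C^{-1}d(x,y)\le\|\theta(x,y)\|\le C\,d(x,y).$$
\end{thm}

The frame need not consist of commutators: by \eqref{eq:structure} the theory of \cite{NSW} applies to the $X_i$ with formal degrees $w_i$, and their basic metric is locally the same, up to constants, as that of the family of commutators.

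It follows that small balls of radius $r$ have smooth volume comparable to $r^Q$, locally uniformly, where $Q=\sum_jj\dim V_j$. So $Q$ is the Hausdorff dimension of $M$, and $\cH^Q$ is a nonzero Radon measure. It also follows that each compact $K\subset M$ is \emph{doubling}: there is an $N$ such that, for all $r>0$, an $r$-separated subset of $K$ has at most $N$ points in any ball of radius $3r$.

The next theorem is needed only for the ``only if'' direction.

\begin{thm}[Pansu \cite{Pansu}]\label{thm:pansu}
Let $F\from G\to H$ be a Lipschitz map between Carnot groups. For almost every $a\in G$, the maps $g\mapsto\delta_{1/r}\bigl(F(a)^{-1}F(a\,\delta_rg)\bigr)$ converge as $r\to0$ to a homomorphism that commutes with dilations.
\end{thm}

\section{Sets with constant tangent}\label{sec:constant}

We first show that $\theta$ is an approximate cocycle wherever the brackets $[\cdot,\cdot]_x$ are constant. Estimates of this kind are classical (compare \cite{RS,Bellaiche,vEY}). We give a direct proof, using the standard differential equation for a frame in exponential coordinates, as in \cite{Street}.

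\begin{lemma}\label{lem:cocycle}
Fix an adapted frame on $\Omega$ and a compact set $K\subset\Omega$. Let $G=(\R^n,\cdot)$ be a Carnot group whose Lie bracket $[\cdot,\cdot]$ equals $[\cdot,\cdot]_x$ for all $x\in K$. There are $C,r_0>0$ such that if $x\in K$, $y,z\in M$, and $r=\diam\{x,y,z\}\le r_0$, then
$$d_G\bigl(\theta(x,y)\cdot\theta(y,z),\,\theta(x,z)\bigr)\le Cr^{1+1/s}.$$
\end{lemma}

\begin{proof}
We may assume $r>0$. Below, $r$ is small, $\xi$ and $v$ range over a fixed bounded subset of $\R^n$, and all constants are uniform in $x\in K$. Let $\Phi(\xi)=\exp_x(\delta_r\xi)$, and define the matrix $J(\xi)$ by
$$D\Phi(\xi)v=X_{\delta_rJ(\xi)v}(\Phi(\xi)).$$
We claim that
\begin{equation}\label{eq:J}
J(\xi)=J_0(\xi)+O(r),\qquad\text{where }J_0(\xi)=\int_0^1e^{-t\ad\xi}\,dt.
\end{equation}
Let $\Gamma(t,\tau)=\Phi(t(\xi+\tau v))$, so that $\partial_t\Gamma=X_{\delta_r(\xi+\tau v)}$. At $\tau=0$, write $\partial_\tau\Gamma=X_{\delta_rb(t)}$. Then $b(0)=0$ and $b(1)=J(\xi)v$, and equality of mixed partial derivatives gives
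$$X_{\delta_r\dot b}=X_{\delta_rv}-[X_{\delta_r\xi},X_{\delta_rb}]\quad\text{at the point }\Gamma(t,0).$$
By \eqref{eq:structure}, this reads
$$\dot b_k=v_k-\sum_{w_i+w_j\ge w_k}r^{w_i+w_j-w_k}\,c_{ij}^k(\Gamma(t,0))\,\xi_ib_j.$$
Since $c_{ij}^k(\Gamma(t,0))=c_{ij}^k(x)+O(r)$, we get $\dot b=v-[\xi,b]+O(r|b|)$. Without the error term, the solution at time $1$ is $J_0(\xi)v$, so Gr\"onwall's inequality gives \eqref{eq:J}. The matrix $J_0(\xi)$ is unipotent, so its inverse is polynomial in $\xi$, and $J(\xi)^{-1}=J_0(\xi)^{-1}+O(r)$.

Now let $\gamma(t)=\exp_y(t\,\theta(y,z))$ for $t\in[0,1]$, and put
$$u=\delta_{1/r}\theta(x,y),\qquad v=\delta_{1/r}\theta(y,z),\qquad \xi(t)=\delta_{1/r}\theta(x,\gamma(t)).$$
Theorem~\ref{thm:ballbox}, applied on a compact neighborhood of $K$, shows that $u$ and $v$ are bounded, that $d(y,\gamma(t))=O(r)$, and hence that $\xi(t)$ is bounded. Since $\Phi(\xi(t))=\gamma(t)$ and $\dot\gamma=X_{\delta_rv}$, we have $J(\xi)\dot\xi=v$. Thus
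$$\dot\xi=J_0(\xi)^{-1}v+O(r),\qquad \xi(0)=u.$$
By the formula for the differential of the exponential map of $G$, the curve $t\mapsto u\cdot(tv)$ solves the same problem without the error term. Gr\"onwall's inequality gives $|\xi(1)-u\cdot v|=O(r)$, so $d_G(u\cdot v,\xi(1))=O(r^{1/s})$ by \eqref{eq:holder}. Applying $\delta_r$ proves the lemma.
\end{proof}

Next we arrange the hypothesis of Lemma~\ref{lem:cocycle} on pieces of the set $E$ of Proposition~\ref{prop:general}.

\begin{lemma}\label{lem:frames}
Suppose that $E\ne\emptyset$, and identify $G$ with the graded space $\R^n$. Then $E$ is a countable union of compact sets $K$, each of which has a neighborhood with an adapted frame such that $[\cdot,\cdot]_x$ is the bracket of $G$ for all $x\in K$.
\end{lemma}

\begin{proof}
It suffices to treat $E\cap\Omega$, where $\Omega$ carries an adapted frame. Let $\mathcal B$ be the vector space of bilinear maps $\R^n\times\R^n\to\R^n$, and let $S$ be the group of linear automorphisms of $\R^n$ preserving each $V_j$. Define smooth maps $\beta\from\Omega\to\mathcal B$ and $\pi\from S\to\mathcal B$ by
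$$\beta(x)=[\cdot,\cdot]_x,\qquad \pi(A)=A[A^{-1}\cdot\,,A^{-1}\cdot\,],$$
where the last bracket is that of $G$. Then $E\cap\Omega=\beta^{-1}(\pi(S))$.

As an orbit map, $\pi$ has constant rank, so near any point of $S$ it has the form $(a,a')\mapsto(a,0)$ in suitable charts. In these charts, put $\sigma(b,b')=(b,0)$. This shows that every point of $S$ has a compact neighborhood $T$ for which there are an open set $W\supset\pi(T)$ and a smooth map $\sigma\from W\to S$ with $\pi\circ\sigma=\mathrm{id}$ on $\pi(T)$. Countably many such sets $T$ cover $S$.

Fix one of them. On the open set $\beta^{-1}(W)$, let $A_x=\sigma(\beta(x))$ and consider the adapted frame $X'_u(x)=X_{A_xu}(x)$. Its bracket at $x$ is $A_x^{-1}[A_x\cdot\,,A_x\cdot\,]_x$. For $x\in\beta^{-1}(\pi(T))$ we have $\pi(A_x)=\beta(x)$, which says that this is the bracket of $G$. Finally, $\beta^{-1}(\pi(T))$ is closed in $\Omega$, so it is a countable union of compact sets.
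\end{proof}

\section{Bilipschitz maps from approximate cocycles}\label{sec:maps}

This section uses no sub-Riemannian geometry. Its goal is the following proposition.

\begin{prop}\label{prop:metric}
Let $(K,d)$ be a compact doubling metric space with a finite Borel measure $\mu$, and let $G$ be a group with identity $e$ and a complete left-invariant metric $d_G$. Suppose that $L\ge1$, $\alpha>0$, and $\theta\from K\times K\to G$ satisfy
\begin{gather}
L^{-1}d(x,y)\le d_G(e,\theta(x,y))\le L\,d(x,y),\label{eq:size}\\
d_G\bigl(\theta(x,y)\theta(y,z),\theta(x,z)\bigr)\le L\bigl(\diam\{x,y,z\}\bigr)^{1+\alpha}\label{eq:defect}
\end{gather}
for all $x,y,z\in K$. Then $\mu$-almost all of $K$ is covered by countably many compact sets that admit $2L$-bilipschitz embeddings into $G$.
\end{prop}

\subsection{Constructing the rounding maps}
Let $N$ be the doubling constant of $K$, as defined in Section~\ref{sec:prelim}.

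\begin{lemma}\label{lem:round}
For $r>0$ and $0<\varepsilon\le1$, there are a map $\zeta\from K\to K$ and an open set $Z\subset K$ with $\mu(Z)\le2N\varepsilon\mu(K)$ such that $d(x,\zeta(x))\le2r$ for all $x$, and $\zeta(x)=\zeta(y)$ whenever $x\notin Z$ and $d(x,y)<\varepsilon r$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_\ell$ be a maximal $r$-separated subset of $K$. For $t\in[r,2r]$, let
$$Z_t=\{x\in K\mid |d(x,a_i)-t|<\varepsilon r\text{ for some }i\}.$$
For a given $x$, only the $a_i$ within distance $3r$ of $x$ matter, so the set of $t$ with $x\in Z_t$ has length at most $2N\varepsilon r$. By Fubini's theorem, $\mu(Z_t)\le2N\varepsilon\mu(K)$ for some $t$. Take $Z=Z_t$, and let $\zeta(x)$ be the first $a_i$ with $d(x,a_i)\le t$. If $x\notin Z$ and $d(x,y)<\varepsilon r$, then exactly the same $a_i$ are within distance $t$ of $x$ and of $y$.
\end{proof}

\subsection{Constructing $f$}

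\begin{proof}[Proof of Proposition~\ref{prop:metric}]
For $k\ge1$, let $\zeta_k$ and $Z_k$ be given by Lemma~\ref{lem:round} with $r=2^{-k}$ and $\varepsilon=k^{-2}$. Write $x_k=\zeta_k(x)$ and $\rho_k=k^{-2}2^{-k}$. The sets
$$K_m=K\setminus\bigcup_{k\ge m}Z_k$$
are compact and increasing, and $\mu(K\setminus K_m)\to0$ because $\sum k^{-2}<\infty$. Each $K_m$ is a finite union of compact sets of diameter less than $\rho_m$. So it suffices to find, for each large $m$, a map $f\from K\to G$ that is $2L$-bilipschitz on each such set. Below, $C$ denotes constants depending only on $L$ and $\alpha$.

Fix $m$. For $k\ge m$, define
$$f_k(x)=\theta(x_m,x_{m+1})\cdots\theta(x_{k-1},x_k)\,\theta(x_k,x),$$
so that in particular $f_m(x)=\theta(x_m,x)$. By left-invariance and \eqref{eq:defect},
$$d_G(f_{k+1}(x),f_k(x))=d_G\bigl(\theta(x_k,x_{k+1})\theta(x_{k+1},x),\theta(x_k,x)\bigr)\le C2^{-(1+\alpha)k}.$$
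Thus $f_k$ converges to a map $f$, which is the product \eqref{eq:product}, and
\begin{equation}\label{eq:tail}
d_G(f(x),f_k(x))\le C2^{-(1+\alpha)k}.
\end{equation}

Let $x,y\in K_m$ with $0<d(x,y)<\rho_m$, and choose $k\ge m$ so that $\rho_{k+1}\le d(x,y)<\rho_k$. By Lemma~\ref{lem:round}, $x_j=y_j$ for $m\le j\le k$. Hence $f_k(x)$ and $f_k(y)$ differ only in their last factors, and by \eqref{eq:defect},
$$d_G\bigl(f_k(x)\theta(x,y),f_k(y)\bigr)=d_G\bigl(\theta(x_k,x)\theta(x,y),\theta(x_k,y)\bigr)\le C2^{-(1+\alpha)k}.$$
The distance from $f_k(x)$ to $f_k(x)\theta(x,y)$ is $d_G(e,\theta(x,y))$. So the triangle inequality, \eqref{eq:tail}, and $\rho_{k+1}\le d(x,y)$ give
$$\bigl|d_G(f(x),f(y))-d_G(e,\theta(x,y))\bigr|\le C2^{-(1+\alpha)k}\le Ck^22^{-\alpha k}d(x,y).$$
If $m$ is large, then $Ck^22^{-\alpha k}\le(2L)^{-1}$ for all $k\ge m$, and \eqref{eq:size} yields
\[(2L)^{-1}d(x,y)\le d_G(f(x),f(y))\le2L\,d(x,y).\qedhere\]
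\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Constant tangent $\Rightarrow$ rectifiability}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
We may assume $E\neq\emptyset$. It suffices to treat one of the compact sets $K$ of Lemma~\ref{lem:frames}, with its frame, and after a finite subdivision we may assume that $\diam K$ is small. Then Theorem~\ref{thm:ballbox} gives \eqref{eq:size}, and Lemma~\ref{lem:cocycle} gives \eqref{eq:defect} with $\alpha=1/s$. Apply Proposition~\ref{prop:metric} to the restriction of $\mu$ to $K$.
\end{proof}

If $\Nil(M,p)\cong G$ almost everywhere, then $G$ has Hausdorff dimension $Q$. Apply Proposition~\ref{prop:general} with $\mu=\cH^Q$, discard the pieces of measure zero, and invert the embeddings. The inverses are defined on compact subsets of $G$ of positive measure, and their images cover almost all of $M$.

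\subsection{Rectifiability $\Rightarrow$ constant tangent}
This is the blow-up argument of \cite{LDY}, which we carry out using $\theta$.

Suppose that $M$ is countably $G$-rectifiable. Since sets of positive measure in $G$ embed in $M$ and cover almost all of it, $G$ has Hausdorff dimension $Q$. Let $f\from U\to M$ be one of the embeddings. Almost every point of $U$ is a density point, and $f$ sends null sets to null sets. It is therefore enough to show that $\Nil(M,f(a))\cong G$ for every density point $a\in U$. By translating, assume that $a=e$.

Let $p=f(e)$, fix an adapted frame near $p$, and let $H=\Nil(M,p)=(\R^n,\cdot)$. Lemma~\ref{lem:cocycle} with $K=\{p\}$ shows that for $y,z$ at distance $O(r)$ from $p$,
\begin{equation}\label{eq:blowup}
d_H(\theta(p,y),\theta(p,z))=d_H(0,\theta(y,z))+O(r^{1+1/s}).
\end{equation}
By density, for each $g\in G$ there are points $g_r\in U$ with $d_G(g_r,\delta_rg)=o(r)$ as $r\to0$. Put
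$$F_r(g)=\delta_{1/r}\theta(p,f(g_r))\in H.$$
By Theorem~\ref{thm:ballbox} and \eqref{eq:blowup}, $F_r(g)$ stays bounded as $r\to0$, and for fixed $g,h\in G$,
$$C^{-1}d_G(g,h)-o(1)\le d_H(F_r(g),F_r(h))\le C\,d_G(g,h)+o(1),$$
with $C$ independent of $g$ and $h$. Along some sequence $r\to0$, the maps $F_r$ converge on a countable dense subset of $G$, and the limit extends to a bilipschitz embedding $G\to H$.

By Theorem~\ref{thm:pansu}, some blow-up of this embedding is a homomorphism that commutes with dilations. It is still bilipschitz, so it maps each stratum of $G$ injectively into the corresponding stratum of $H$. The sum $\sum_jj\dim V_j$ equals $Q$ for both groups, so the homomorphism is onto. Hence $G\cong H$. \qed

\section{Examples}\label{sec:examples}

\subsection{The domains must have positive measure}\label{sec:ex1}
The manifold $M=\R$ is an isometric image of the null set $\R\times\{0\}$ in $G=\R^2$, but none of its tangents is isomorphic to $G$. So the ``only if'' direction of Theorem~\ref{thm:main} fails if arbitrary null domains are allowed.

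\subsection{A nowhere dense set with constant tangent}
Proposition~\ref{prop:general} applies even when $E$ has no interior. Here is a variant of an example in \cite{LDY}. Let $P\subset\R$ be a Cantor set of positive length, let $h$ be a smooth function whose derivative vanishes exactly on $P$, and equip $\R^5$ with the distribution spanned by
$$\partial_{x_1},\qquad\partial_{y_1}+h(x_1)\partial_z,\qquad\partial_{x_2},\qquad\partial_{y_2}+x_2\partial_z.$$
The first pair has bracket $h'(x_1)\partial_z$, the second pair has bracket $\partial_z$, and all other pairs commute. So the structure is equiregular. Its nilpotentization is $G=\mathbb H^1\times\R^2$ where $x_1\in P$ and $\mathbb H^2$ elsewhere, with $\mathbb H^k$ the $k$th Heisenberg group. The set $E=P\times\R^4$ is nowhere dense and has positive measure, and almost all of it is covered by countably many bilipschitz images of compact subsets of $G$.

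\end{document}
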